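\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{note}[thm]{Note}

\begin{document}

\title{A one-step $EL$-labeling of the subgroup lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodroofe proved that the subgroup lattice of a finite solvable group has
an $EL$-labeling and a dual $EL$-labeling whose descending chains are the
chains of complements to a chief series. We obtain both labelings from one
formula, and check them directly from the Dedekind identity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group and $L(G)$ is its lattice of subgroups.
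We write $H\subset K$ for proper containment. If $H$ is a maximal subgroup
of $K$, then we write $H\lessdot K$ and call the pair an \emph{edge}.

Once the edges have been labeled with integers, each maximal chain of an
interval spells a word, read from the bottom up. The labeling is an
\emph{$EL$-labeling} \cite{Bj,BW} if, in each interval,
\begin{enumerate}
\item exactly one maximal chain has a weakly increasing word, and
\item this word lexicographically precedes that of any other maximal chain.
\end{enumerate}
A maximal chain is \emph{descending} if its word is weakly decreasing. A
\emph{dual $EL$-labeling} and its descending chains are defined in the same
way, with words read from the top down. Some authors use strict inequalities
in these definitions. Our increasing and descending chains will have no
repeated labels, so the choice of convention does not matter.

Shareshian \cite{Sh} showed that the solvable groups are precisely those
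with shellable subgroup lattice. For such a group, fix a chief series
$1=N_0\subset N_1\subset\dots\subset N_k=G$. A \emph{chain of complements}
to this series is a chain $1=H_k\subset\dots\subset H_0=G$ with
$H_i\cap N_i=1$ and $H_iN_i=G$ for all $i$. By a theorem of Th\'evenaz
\cite[Theorem 1.4]{Th}, the order complex of $L(G)\setminus\{1,G\}$ is
homotopy equivalent to a wedge of $(k-2)$-spheres, one for each chain of
complements. Shareshian \cite[Conjecture 1.6]{Sh} conjectured that an
$EL$-labeling lies behind this count, and Woodroofe found one:

\begin{thm}\label{thm:main}
\emph{(Woodroofe \cite[Section 4]{Wo})}
Let $G$ be a solvable group with a given chief series. Then $L(G)$ has an
$EL$-labeling and a dual $EL$-labeling, for each of which the descending
chains are exactly the chains of complements to the series.
\end{thm}

Woodroofe's proof has two stages. He first labels each edge by a chief
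factor, extending Liu's theory of left modular chains \cite{Liu} to chains
that are not maximal. He then shows that the intervals on which this label
is constant are isomorphic to intervals in certain modular lattices, and
breaks ties with known $EL$-labelings of those lattices. The descending
chains are identified by comparison with Th\'evenaz's theorem (an induction
is mentioned as an alternative).

Later work has aimed at greater generality. Schweig and Woodroofe \cite{SW}
constructed $CL$-labelings, a weaker notion, for all comodernistic lattices,
a class that includes $L(G)$ for solvable $G$. Li \cite{Li} passes from their
results to $EL$-labelings by way of recursive atom orderings. The labels
there lie in an auxiliary poset, and chains of complements are not discussed.

\medskip
We will prove Theorem \ref{thm:main} in one stage. List by size the subgroups
that lie between consecutive terms of the chief series, and label
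$H\lessdot K$ by the position of the last $U$ in the list such that $K$
normalizes $U$ and $HU\neq KU$. A single lemma locates the largest label on
an interval, and the $EL$ and dual $EL$ properties follow from it together.
The argument needs no left modularity theory, no isomorphisms of intervals
and no previously known labeling, and it has Th\'evenaz's theorem as a
consequence.

\begin{note}
Several ideas are borrowed. The use of normalized subgroups in
$[N_i,N_{i+1}]$ is Woodroofe's, as is the observation behind
\eqref{eq:normalize} below \cite[Lemma 3.2]{Wo}, and our labeling is a close
relative of his. Labeling an edge by an extreme element of a fixed list goes
back to Stanley \cite{St} and Bj\"orner \cite{Bj} for semimodular lattices.
Our increasing chains descend through preferred coatoms, as do the
sub-$M$-chains of \cite{SW}. What we add is the formula \eqref{eq:label} and
its direct verification.
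\end{note}

\section{Distinguishing subgroups}

From now on $G$ is solvable, with chief series $N_0\subset\dots\subset N_k$.
We will use the Dedekind identity \cite[1.3.14]{Ro}: if $H\subseteq K$ and
$U$ are subgroups, then
\[
K\cap HU=H(K\cap U).
\]

List the members of $[N_0,N_1]\cup\dots\cup[N_{k-1},N_k]$ without repetition
as
\[
1=U_1,\ U_2,\ \dots,\ U_n=G,\qquad\text{where }|U_1|\leq\dots\leq|U_n|,
\]
and let $p_i$ be the position of $N_i$. Each $U_s$ is comparable with each
$N_i$, so $U_s\supseteq N_i$ when $s\geq p_i$, and $U_s\subset N_i$ when
$s<p_i$. Solvability enters only through the following fact, valid for
$0\leq i<k$:
\begin{equation}\label{eq:normalize}
\text{if $s\geq p_i$, then $N_{i+1}$ normalizes $U_s$.}
\end{equation}
Indeed, either $U_s$ contains $N_{i+1}$, or $U_s/N_i$ is a subgroup of the
abelian group $N_{i+1}/N_i$.

Let $H\subset K$ be any two nested subgroups, not necessarily an edge. Say
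that $U$ \emph{distinguishes} $H$ from $K$ if $K$ normalizes $U$ and
$HU\neq KU$. The first condition makes $HU$ a subgroup, so the second can
also be written $K\nsubseteq HU$. Define
\begin{equation}\label{eq:label}
\lambda(H,K)=\max\{s: U_s\text{ distinguishes }H\text{ from }K\}.
\end{equation}
Since $U_1=1$ always distinguishes and $U_n=G$ never does, we have
$1\leq\lambda(H,K)<n$. Our labeling is the restriction of $\lambda$ to edges.

\begin{example}
In the alternating group of degree 4, the subgroups $U_2,U_3,U_4$ have order
2, and $U_5$ is the Klein group. The maximal chains through $U_2$, $U_3$ and
$U_4$ have words $(4,2,5)$, $(4,3,5)$ and $(3,4,5)$. The other four maximal
chains pass through the subgroups of order 3. They are the chains of
complements, and each has word $(5,1)$.
\end{example}

\section{The largest label on $[W,Z]$}

For $W\subset Z$, put
\[
M(W,Z)=Z\cap WU_t,\qquad\text{where }t=\lambda(W,Z).
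\]
By the definition of $\lambda$, this is a proper subgroup of $Z$ that
contains $W$.

\begin{lem}\label{lem:key}
Let $W\subset Z$, $t=\lambda(W,Z)$ and $M=M(W,Z)$. Then $M\lessdot Z$, and
for every edge $H\lessdot K$ of $[W,Z]$:
\begin{enumerate}
\item[(a)] if $K\subseteq M$, then $\lambda(H,K)<t$;
\item[(b)] if $H\subseteq M$ and $K\nsubseteq M$, then $\lambda(H,K)=t$;
\item[(c)] if $K=Z$ and $H\neq M$, then $\lambda(H,K)<t$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $i$ with $p_i\leq t<p_{i+1}$, and write $U=U_t$ and $N=N_{i+1}$. The
normal subgroup $N$ comes after $U$ in the list, so $Z\subseteq WN$ by the
maximality of $t$. In view of \eqref{eq:normalize}, any $U_s$ with $s>t$ that
is normalized by $W$ is therefore normalized by $Z$. Using the maximality of
$t$ again, we get:
\begin{equation}\label{eq:later}
\text{if $s>t$ and $W$ normalizes $U_s$, then $Z\subseteq WU_s$.}
\end{equation}

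To see that $M\lessdot Z$, let $X$ be a subgroup with
$M\subset X\subseteq Z$, and put $V=(X\cap N)U$. Then $V$ is a subgroup
between $U$ and $N$, so it is in the list, and it is normalized by $W$. As
$W\subseteq X\subseteq WN$, the Dedekind identity gives $X=W(X\cap N)$, and
hence $WV=XU$. Since $X\nsubseteq WU$, it follows that $V\neq U$, so $V$
comes after $U$. Now \eqref{eq:later} gives $Z\subseteq XU$. Thus
$Z=X(Z\cap U)=X$, because $Z\cap U\subseteq M\subset X$.

Next let $H\lessdot K$ be an edge of $[W,Z]$. If $s>t$ and $K$ normalizes
$U_s$, then $K\subseteq WU_s\subseteq HU_s$ by \eqref{eq:later}. Hence
$\lambda(H,K)\leq t$. Since $K$ normalizes $U$, equality holds exactly when
$K\nsubseteq HU$. In (a) and (b) we have $HU=WU$, so this condition reads
$K\nsubseteq M$. In (c), the subgroup $HU$ contains two different maximal
subgroups $H$ and $M$ of $Z$, and so contains $Z$.
\end{proof}

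\section{Shelling $L(G)$}

\begin{thm}\label{thm:EL}
The labeling $\lambda$ is an $EL$-labeling of $L(G)$, and $-\lambda$ is a
dual $EL$-labeling.
\end{thm}

\begin{proof}
Given $W\subset Z$, start at $Z$ and apply $M(W,\,\cdot\,)$ repeatedly until
$W$ is reached. By Lemma \ref{lem:key} this produces a maximal chain
\[
\mathbf c=\{W=C_0\lessdot C_1\lessdot\dots\lessdot C_m=Z\},
\qquad C_{j-1}=M(W,C_j).
\]
Put $t_j=\lambda(W,C_j)$. Below, (a), (b) and (c) refer to the lemma applied
to $[W,C_j]$. The edge $C_{j-1}\lessdot C_j$ has label $t_j$ by (b), and so
$t_1<\dots<t_m$ by (a). Let $\mathbf d$ be any other maximal chain of
$[W,Z]$.

Let $H\lessdot C_j$ be the highest edge of $\mathbf d$ that is not in
$\mathbf c$. By (c),
\begin{equation}\label{eq:top}
\lambda(H,C_j)<t_j.
\end{equation}
On its way from $W$ to $C_j$, however, $\mathbf d$ leaves $[W,C_{j-1}]$ along
some edge, and that edge has label $t_j$ by (b). Hence $\mathbf d$ is not
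weakly increasing.

Now let $C_r\lessdot K$ be the lowest edge of $\mathbf d$ that is not in
$\mathbf c$, and take the least $j$ with $K\subseteq C_j$. Since
$K\neq C_{r+1}$ we have $j>r+1$, and (b) gives
\[
\lambda(C_r,K)=t_j>t_{r+1}.
\]
So $\mathbf c$ lexicographically precedes $\mathbf d$, and $\lambda$ is an
$EL$-labeling.

Finally, $-\lambda$ weakly increases down a chain exactly when $\lambda$
weakly increases up it, which happens only for $\mathbf c$. By
\eqref{eq:top}, $\mathbf c$ also precedes $\mathbf d$ when $-\lambda$ is read
from the top.
\end{proof}

\begin{note}
Up to this point any normal series with abelian factors, such as the derived
series, could have replaced the chief series.
\end{note}

\subsection{Chains of complements}

The labeling $\lambda$ and the dual labeling $-\lambda$ have the same
descending chains, so the next result completes the proof of Theorem
\ref{thm:main}.

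\begin{prop}\label{prop:descending}
Every chain of complements is a maximal chain of $L(G)$, with strictly
decreasing word $(p_{k-1},\dots,p_1,p_0)$. There are no other descending
chains.
\end{prop}

\begin{proof}
Let $H_k\subset\dots\subset H_0$ be a chain of complements, and let
$0\leq i<k$. The Dedekind identity gives
\begin{equation}\label{eq:complement}
H_i\cap H_{i+1}N_i=H_{i+1}(H_i\cap N_i)=H_{i+1},
\end{equation}
so $N_i$ distinguishes $H_{i+1}$ from $H_i$. Suppose that $s>p_i$ and $H_i$
normalizes $U_s$. By \eqref{eq:normalize}, $U_s$ is normal in
$H_iN_{i+1}=G$, so it cannot lie strictly between $N_i$ and $N_{i+1}$. It
therefore contains $N_{i+1}$, and $H_{i+1}U_s=G$. Thus
$\lambda(H_{i+1},H_i)=p_i$. Equation \eqref{eq:complement} now says that
$H_{i+1}=M(H_{i+1},H_i)$, and so $H_{i+1}\lessdot H_i$ by Lemma
\ref{lem:key}.

Conversely, let $\mathbf d$ be a descending maximal chain of $L(G)$, and let
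$0\leq i\leq k$. Walk up $\mathbf d$ from $1$ for as long as the labels are
at least $p_i$, and call the subgroup reached $H_i$. An edge $H\lessdot K$ of
$\mathbf d$ below $H_i$ has a label $t\geq p_i$, so
\[
K\cap N_i\subseteq K\cap HU_t=M(H,K)=H,
\]
that is, $K\cap N_i=H\cap N_i$. Following these edges down to $1$ gives
$H_i\cap N_i=1$. An edge $H\lessdot K$ of $\mathbf d$ above $H_i$ has label
less than $p_i$, so $HN_i=KN_i$. Following these edges up to $G$ gives
$H_iN_i=G$. The $H_i$ thus form a chain of complements inside $\mathbf d$. We
have just seen that such a chain is maximal, so it equals $\mathbf d$.
\end{proof}

\begin{note}
For a bounded poset with an $EL$-labeling, the order complex of the proper
part is homotopy equivalent to a wedge of spheres, with one
$(\ell-2)$-sphere for each descending chain of length $\ell$
\cite[Theorem 5.9]{BW}. Theorem \ref{thm:EL} and Proposition
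\ref{prop:descending} therefore recover Th\'evenaz's theorem.
\end{note}

\end{document}
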